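# A short elementary proof of the intersection threshold for matrix $p$-balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kabluchko, Prochno and Thäle proved a zero–one law for the volume of the intersection of two volume-normalized Schatten balls of self-adjoint matrices. We give a short proof for all $0<p,q<\infty$ and $\beta\in\{1,2,4\}$. Apart from Weyl's integration formula, whose constant is not needed, it uses only calculus and the inequalities of Jensen, Hölder and Cauchy–Schwarz. It also shows that the transition occurs in a window of width $O(\sqrt{(\log n)/n})$.

## 1. Introduction

Let $\mathcal H$ be the space of self-adjoint $n\times n$ matrices over $\mathbb R$, $\mathbb C$ or $\mathbb H$, and let $\beta=1,2,4$ accordingly. With the scalar product $\operatorname{Re}\operatorname{Tr}(ST^*)$, it is a Euclidean space of dimension $d=n+\beta\binom n2$. Write $\lambda(T)\in\mathbb R^n$ for the eigenvalues of $T$, and put
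$$
\mathbb B_p=\Big\{T\in\mathcal H:\sum_i|\lambda_i(T)|^p\le1\Big\},\qquad \mathbb D_p=\operatorname{vol}(\mathbb B_p)^{-1/d}\,\mathbb B_p .
$$

**Theorem.** *Let $0<p,q<\infty$, $\beta\in\{1,2,4\}$ and*
$$
t_*=e^{\frac1{2p}-\frac1{2q}}\Big(\frac{2p}{p+q}\Big)^{1/q}.
$$
*There is $C=C(p,q,\beta)$ such that, for all $n\ge2$ and $t>0$,*
$$
\operatorname{vol}(\mathbb D_p\cap t\,\mathbb D_q)\ \begin{cases}\le n^{-n}&\text{if } t<t_*-C\sqrt{(\log n)/n},\\[2pt] \ge 1-n^{-n}&\text{if } t>t_*+C\sqrt{(\log n)/n}.\end{cases}
$$
*In particular, as $n\to\infty$, the volume tends to $0$ for fixed $t<t_*$ and to $1$ for fixed $t>t_*$.*

The last sentence is the main theorem of Kabluchko, Prochno and Thäle [KPT1, Theorem 1.1]. It is the matrix analogue of a theorem of Schechtman and Schmuckenschläger [SS].

### Previous work

The proof in [KPT1] has two separate halves. The first finds the asymptotic volume of $\mathbb B_p$ through a study of extremal point configurations and their gaps. The second is a law of large numbers, obtained by passing from the ball to the log-gas with potential $|x|^p$.

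Dadoun, Fradelizi, Guédon and Zitt [DFGZ] recovered the volume asymptotics for $p\ge1$ from the partition function of that log-gas. Their method gives the shortest earlier route to the theorem that I know. It rests on three substantial results:

1. convergence of the free energy and of the empirical measure of a log-gas, usually obtained from a large deviation principle [BG, HP];
2. the solution of the weighted energy problem for $|x|^p$, whose unique minimizer is the Ullman law [ST];
3. a tail bound for a single particle [PS, Theorem 11.1.2], needed because weak convergence does not control the $q$-th moment.

Finer results are known. There is a large deviation principle for the spectral measure on the ball [KPT2], and there are next-order volume expansions [DMP, So]. Wang and Zeng [WZ] recently found the exact exponential rates in the zero–one law for fixed $t\ne t_*$. They build on the volume theorem and the probabilistic representation of [KPT1], on [KPT2], and on potential theory.

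### What is new

The contribution is a proof that uses none of the results 1–3 and never leaves the ball. The bound on the window is a by-product.

The main point is to use the Ullman laws for $p$ and $q$ together. The first is the reference measure. The second is the test measure, since its logarithmic potential is an affine function of $|x|^q$ on their common support. A single deterministic inequality, (7) below, then does three jobs. It bounds the volume from above, it controls the large eigenvalues, and, by Cauchy–Schwarz, it determines the $q$-th moment. No weak convergence, compactness argument, extremal configuration or Gamma function appears.

The individual devices are classical.

- The product representation of the Ullman law is in [VA, Lemma 4.1], and [KPT1] uses it to compute moments. Building a potential by superposing arcsine laws is the idea behind the formulas of Buyarov and Rakhmanov [BR].
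- The Fourier formula for the regularized logarithm is standard [De, Chapter 6].
- Expanding the energy around a reference measure is the usual route to concentration for Coulomb gases [MM, CHM].
- Pushing ordered points apart is a familiar trick; see [AGZ, §2.6] and [MM].

### Notation and the one quoted result

Throughout, $n\ge2$ and $s$ stands for either $p$ or $q$. Constants $C$ may change from line to line. They and the constants in $O(\cdot)$ depend only on $p,q,\beta$, unless stated otherwise. Put
$$
\alpha=\tfrac14\min(1,p,q),\qquad \varepsilon=n^{-1/\alpha},\qquad \eta=\frac{\log n}{n}.
$$
For $x\in\mathbb R^n$ and a real random variable $Y$, put
$$
\Delta(x)=\prod_{i<j}|x_i-x_j|,\qquad \|x\|_s=\Big(\frac1n\sum_i|x_i|^s\Big)^{1/s},\qquad \|Y\|_s=(\mathbb E|Y|^s)^{1/s}.
$$

**Weyl's formula** [AGZ, Proposition 4.1.1]. *There is $\kappa=\kappa(n,\beta)\in(0,\infty)$ such that, for every symmetric Borel function $f\ge0$ on $\mathbb R^n$,*
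$$
\int_{\mathcal H}f(\lambda(T))\,dT=\kappa\int_{\mathbb R^n}f(x)\,\Delta(x)^\beta\,dx .
$$

## 2. Powers as logarithmic potentials

Let $A=2\cos\Theta$, with $\Theta$ uniform on $[0,2\pi]$. Let $R_s$ be independent of $A$, with $\mathbb P(R_s\le r)=r^s$ for $0\le r\le1$. Put $Y_s=R_sA$, and let $\mu_s$ be its law (the Ullman law on $[-2,2]$). Since $\mathbb E R_s^q=s/(s+q)$,
$$
\frac{\|Y_p\|_q}{\|Y_q\|_q}=\Big(\frac{2p}{p+q}\Big)^{1/q}. \tag{1}
$$

The density $\pi^{-1}(4-a^2)^{-1/2}$ of $A$ lies in $L^{3/2}(-2,2)$. The functions $a\mapsto|v-a|^{-\alpha}$, $v\in\mathbb R$, are uniformly bounded in $L^3(-2,2)$, because $3\alpha<1$. Hölder's inequality and $\alpha<s$ therefore give
$$
\sup_{u\in\mathbb R}\mathbb E|u-Y_s|^{-\alpha}\le \mathbb E R_s^{-\alpha}\,\sup_{v\in\mathbb R}\mathbb E|v-A|^{-\alpha}<\infty. \tag{2}
$$
In particular, the logarithms in the next lemma are integrable.

**Lemma 1.** *Let $U_s(u)=\mathbb E\log|u-Y_s|$ for $u\in\mathbb R$. There are a constant $c_s>0$ and a function $\zeta_s\ge0$, vanishing on $[-2,2]$, such that*
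$$
U_s(u)=c_s|u|^s-\frac1s-\zeta_s(u),\qquad \int U_s\,d\mu_s=-\frac1{2s}. \tag{3}
$$
*Moreover,*
$$
\zeta_q\le C(1+\zeta_p)^{q/p}\,\zeta_p. \tag{4}
$$

*Proof.* Let $g(u)=\mathbb E\log|u-A|$. Write $u=w+w^{-1}$ with $w\in\mathbb C$ and $|w|\ge1$, so that $|u-A|=|w-e^{i\Theta}|\,|w^{-1}-e^{i\Theta}|$. The mean value formula $\mathbb E\log|z-e^{i\Theta}|=\log\max(1,|z|)$ gives $g(u)=\log|w|$. Thus $g$ is even, vanishes on $[-2,2]$, and satisfies $0<g(u)\le\log|u|$ elsewhere.

Conditioning on $R_s$ and using $\mathbb E\log R_s=-1/s$, we get
$$
U_s(u)=-\frac1s+\int_0^1 g(u/r)\,sr^{s-1}\,dr .
$$
By scaling, the same integral taken over $(0,\infty)$ equals $c_s|u|^s$, with $0<c_s<\infty$. This proves the first identity in (3), with
$$
\zeta_s(u)=\int_1^\infty g(u/r)\,sr^{s-1}\,dr .
$$

Next, let $(R_s',A')$ be an independent copy of $(R_s,A)$. For $0<r'\le r$,
$$
\mathbb E\log|r'A'-rA|=\log r+\mathbb E\,g(r'A'/r)=\log r .
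$$
Hence $\int U_s\,d\mu_s=\mathbb E\log\max(R_s,R_s')$. The maximum has distribution function $r^{2s}$, so this equals $-1/(2s)$.

Finally, only $1\le r\le|u|$ contributes to $\zeta_q(u)$, and there $r^{q-1}\le|u|^q r^{p-1}$. So $\zeta_q(u)\le\frac qp|u|^q\zeta_p(u)$. Also, (3) and $U_p(u)\le\log(|u|+2)$ give $|u|^p\le C(1+\zeta_p(u))$. These two bounds imply (4). ∎

## 3. A large Vandermonde product determines the $q$-norm

Define
$$
K_s=\{x\in\mathbb R^n:\|x\|_s\le\|Y_s\|_s\},\qquad H(x)=-\frac1{2p}-\frac2{n^2}\log\Delta(x).
$$

**Lemma 2.** *Let $x\in K_p$ and $M>0$.*

*(a) $H(x)\ge-C\eta$.*

*(b) If $H(x)\le M\eta$, then $\|x\|_q=\|Y_p\|_q+O(\sqrt\eta)$, where the implied constant may also depend on $M$.*

*Proof.* We may assume $\Delta(x)>0$. For compactly supported finite signed measures $\rho,\rho'$ on $\mathbb R$, put
$$
I(\rho,\rho')=\iint k(u-v)\,d\rho(u)\,d\rho'(v),\qquad Q(\rho)=-I(\rho,\rho),
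$$
where
$$
k(u)=\tfrac12\log(u^2+\varepsilon^2)=\log\varepsilon+\int_0^\infty(1-\cos\xi u)\,e^{-\varepsilon\xi}\,\frac{d\xi}{\xi}.
$$
The two expressions for $k$ agree at $0$, and both have derivative $u/(u^2+\varepsilon^2)$. If $\rho$ has total mass zero, the second one gives
$$
Q(\rho)=\int_0^\infty\Big|\int e^{i\xi u}\,d\rho(u)\Big|^2e^{-\varepsilon\xi}\,\frac{d\xi}{\xi}\ge0 .
$$
So the Cauchy–Schwarz inequality holds for $-I$ on measures of mass zero.

We also have $0\le k(u)-\log|u|\le\log(1+\varepsilon/|u|)\le\alpha^{-1}(\varepsilon/|u|)^\alpha$. By (2) and $\varepsilon^\alpha=1/n$, it follows that
$$
I(\rho,\mu_s)=\int U_s\,d\rho+O(1/n)\quad\text{whenever $\rho$ has total variation at most $2$.} \tag{5}
$$

Now let $L=\frac1n\sum_i\delta_{x_i}$ and $\nu=L-\mu_p$. Since $\zeta_s$ vanishes on the support of $\mu_p$, (3) gives
$$
\int U_s\,d\nu=c_s\big(\|x\|_s^s-\|Y_p\|_s^s\big)-\frac1n\sum_i\zeta_s(x_i). \tag{6}
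$$
Separate the diagonal terms in $I(L,L)$, then expand around $\mu_p$ using (5) and (3):
$$
\begin{aligned}
\frac2{n^2}\log\Delta(x)+\frac{\log\varepsilon}{n}\le I(L,L)&=I(\mu_p,\mu_p)+2I(\nu,\mu_p)-Q(\nu)\\
&=-\frac1{2p}+2\int U_p\,d\nu-Q(\nu)+O(1/n).
\end{aligned}
$$
Inserting (6) with $s=p$, we obtain
$$
\boxed{\;Q(\nu)+2c_p\big(\|Y_p\|_p^p-\|x\|_p^p\big)+\frac2n\sum_i\zeta_p(x_i)\le H(x)+C\eta.\;} \tag{7}
$$
All three terms on the left are nonnegative. This proves (a).

Under the hypothesis of (b), each of the three terms is $O(\eta)$. By (6), so is $\int U_p\,d\nu$. Moreover $Q(\mu_q-\mu_p)=O(1)$ by (5), since $U_p$ and $U_q$ are bounded on $[-2,2]$. Hence (5) and Cauchy–Schwarz give
$$
\int U_q\,d\nu=\int U_p\,d\nu+I(\nu,\mu_q-\mu_p)+O(1/n)=O(\sqrt\eta).
$$
We also know that $\sum_i\zeta_p(x_i)=O(\log n)$, so (4) gives
$$
\frac1n\sum_i\zeta_q(x_i)=O\big((\log n)^{q/p}\,\eta\big)=O(\sqrt\eta).
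$$
Now (6) with $s=q$ yields $\|x\|_q^q=\|Y_p\|_q^q+O(\sqrt\eta)$. Since $\|Y_p\|_q$ is a positive constant, (b) follows. ∎

## 4. A lower bound for the volume

Put $Z_s=\int_{K_s}\Delta(x)^\beta\,dx$.

**Lemma 3.** $Z_p\ge e^{-\beta n^2/(4p)}\,n^{-Cn}$.

*Proof.* Let $m=\|Y_p\|_p$ and $N=\binom n2$. Let $X\in\mathbb R^n$ have independent coordinates with law $\mu_p$. Then $\mathbb E\log\Delta(X)=-N/(2p)$ by (3), and $\mathbb E\log\|X\|_p\le\log m$ by Jensen's inequality. Since $\Delta$ is homogeneous of degree $N$,
$$
\mathbb E\log\Delta\big(mX/\|X\|_p\big)\ge-\frac N{2p}\ge-\frac{n^2}{4p}.
$$
So some $y\in\mathbb R^n$ has $\|y\|_p=m$ and $\Delta(y)\ge e^{-n^2/(4p)}$. We may assume $y_1\le\dots\le y_n$.

Consider the simplex
$$
S=\{y+u:\ 0\le u_1\le\dots\le u_n\le m\varepsilon\},
$$
which has volume $(m\varepsilon)^n/n!\ge n^{-Cn}$. Adding $u$ does not decrease any distance between coordinates, so $\Delta\ge\Delta(y)$ on $S$.

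Since $\alpha\le\min(1,p)$, the function $\|\cdot\|_p^\alpha$ is subadditive, and so $\|y+u\|_p^\alpha\le m^\alpha(1+1/n)$ on $S$. Thus $\theta S\subset K_p$ for $\theta=(1+1/n)^{-1/\alpha}$. Therefore
$$
Z_p\ge\int_{\theta S}\Delta^\beta\,dx=\theta^{d}\int_S\Delta^\beta\,dx\ge\theta^d\,\Delta(y)^\beta\,n^{-Cn}.
$$
As $\theta^d\ge e^{-d/(\alpha n)}\ge e^{-Cn}$, the lemma follows. ∎

## 5. Proof of the theorem

Let $P$ be the probability measure on $K_p$ with density $\Delta^\beta/Z_p$. The set $\{T\in\mathcal H:\lambda(T)\in K_s\}$ is a dilate of $\mathbb B_s$. By Weyl's formula it has volume $\kappa Z_s$, so it equals $(\kappa Z_s)^{1/d}\,\mathbb D_s$. Dilating $\mathbb D_p\cap t\,\mathbb D_q$ by $(\kappa Z_p)^{1/d}$ and applying Weyl's formula again, we get
$$
\operatorname{vol}(\mathbb D_p\cap t\,\mathbb D_q)=P(\tau\le t),\qquad\text{where}\quad \tau(x)=\Big(\frac{Z_q}{Z_p}\Big)^{1/d}\frac{\|x\|_q}{\|Y_q\|_q}. \tag{8}
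$$

The set $K_p$ lies in a cube of side $Cn^{1/p}$, so its volume is at most $n^{Cn}$. Also $\Delta^\beta=e^{-\beta n^2/(4p)}e^{-\beta n^2H/2}$ by the definition of $H$. These two facts have two consequences.

First, with Lemmas 2(a) and 3, they give $\log Z_p=-\beta n^2/(4p)+O(n\log n)$. The same holds with $p$ and $q$ exchanged. Since $d=\beta n^2/2+O(n)$,
$$
(Z_q/Z_p)^{1/d}=e^{\frac1{2p}-\frac1{2q}}+O(\eta). \tag{9}
$$

Second, with Lemma 3, they give
$$
P(H>M\eta)\le n^{Cn}\,e^{-\beta n^2M\eta/2}=n^{(C-\beta M/2)n},
$$
where $C$ does not depend on $M$. Fix $M=M(p,q,\beta)$ so that the right side is at most $n^{-n}$.

On the event $\{H\le M\eta\}$, Lemma 2(b), (9) and (1) give
$$
\tau=e^{\frac1{2p}-\frac1{2q}}\,\frac{\|Y_p\|_q}{\|Y_q\|_q}+O(\sqrt\eta)=t_*+O(\sqrt\eta).
$$
Thus $P(|\tau-t_*|\le C\sqrt\eta)\ge1-n^{-n}$, and (8) proves the theorem. ∎

## References

[AGZ] G. W. Anderson, A. Guionnet, O. Zeitouni, *An Introduction to Random Matrices*, Cambridge University Press, 2010.

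[BG] G. Ben Arous, A. Guionnet, Large deviations for Wigner's law and Voiculescu's non-commutative entropy, *Probab. Theory Related Fields* 108 (1997), 517–542.

[BR] V. S. Buyarov, E. A. Rakhmanov, Families of equilibrium measures in an external field on the real axis, *Sb. Math.* 190 (1999), 791–802.

[CHM] D. Chafaï, A. Hardy, M. Maïda, Concentration for Coulomb gases and Coulomb transport inequalities, arXiv:1610.00980.

[De] P. Deift, *Orthogonal Polynomials and Random Matrices: A Riemann–Hilbert Approach*, Courant Lecture Notes 3, 1999.

[DFGZ] B. Dadoun, M. Fradelizi, O. Guédon, P.-A. Zitt, Asymptotics of the inertia moments and the variance conjecture in Schatten balls, arXiv:2111.07803.

[DMP] C. Dworaczek Guera, R. Memin, M. Pain, CLT for β-ensembles with Freud weights, application to the KLS conjecture in Schatten balls, arXiv:2511.05386.

[HP] F. Hiai, D. Petz, *The Semicircle Law, Free Random Variables and Entropy*, American Mathematical Society, 2000.

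[KPT1] Z. Kabluchko, J. Prochno, C. Thäle, Intersection of unit balls in classical matrix ensembles, *Israel J. Math.* 239 (2020), 129–172; arXiv:1804.03466.

[KPT2] Z. Kabluchko, J. Prochno, C. Thäle, Sanov-type large deviations in Schatten classes, arXiv:1808.04862.

[MM] M. Maïda, É. Maurel-Segala, Free transport-entropy inequalities for non-convex potentials and application to concentration for random matrices, *Probab. Theory Related Fields* 159 (2014), 329–356.

[PS] L. Pastur, M. Shcherbina, *Eigenvalue Distribution of Large Random Matrices*, American Mathematical Society, 2011.

[So] M. Sonnleitner, Next-order asymptotics for the volume of Schatten balls, arXiv:2512.04933.

[SS] G. Schechtman, M. Schmuckenschläger, Another remark on the volume of the intersection of two $L_p^n$ balls, *Lecture Notes in Math.* 1469, Springer, 1991, 174–178.

[ST] E. B. Saff, V. Totik, *Logarithmic Potentials with External Fields*, Springer, 1997.

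[VA] W. Van Assche, *Asymptotics for Orthogonal Polynomials*, Lecture Notes in Math. 1265, Springer, 1987.

[WZ] S. Wang, Q. Zeng, Volume asymptotics of Schatten ball intersection and difference, arXiv:2611.41258.
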